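\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Fact}[Prop]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\secref#1{\S\ref{#1}}
\def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\def\cE{{\mathcal E}} \def\cF{{\mathcal F}}
\def\RE{\mathrm{RE}} \def\alg{\mathrm{alg}} \def\trans{\mathrm{trans}}
\def\rest#1{{\vert_{#1}}}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title[A short proof of the restricted Wilkie conjecture]{A short proof
  of Wilkie's conjecture for restricted elementary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Binyamini and Novikov proved that a set definable from the restricted
  exponential and sine has only polylogarithmically many rational
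  points of bounded height outside its algebraic part. We give a short
  proof of this theorem and of its refinements for algebraic points.
  The auxiliary polynomials are obtained from the mean value inequality
  on a complex analytic set, and their degree is linear in the volume
  of the set. The set is neither subdivided nor parametrized.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}

In this paper \emph{definable} means definable with real parameters in
\begin{equation}
  \R^\RE=(\R,<,+,\cdot,\exp\rest{[0,1]},\sin\rest{[0,\pi]}).
\end{equation}
A point of $A\subset\R^m$ belongs to $A^\alg$ if it lies on a connected
semialgebraic subset of $A$ that has positive dimension. The other
points of $A$ form $A^\trans$. Heights are absolute multiplicative Weil
heights. The letters $g\ge1$ and $H\ge2$ always stand for integers, and
$A(g,H)$ is the set of points of $A$ each of whose coordinates is
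algebraic of degree at most $g$ and height at most $H$.

\begin{Thm}\label{thm:main}
  For every definable $A\subset\R^m$ there are constants $C$ and
  $\kappa$, depending only on $A$, such that for all $g$ and $H$,
  \begin{equation}
    \#A^\trans(g,H)\le C(g\log H)^\kappa.
  \end{equation}
\end{Thm}

This contains both main theorems of Binyamini and Novikov
\cite[Theorems~1 and~2]{bn}. One of them counts points with coordinates
of bounded degree. The other counts points over a number field $\cF$,
with an exponent independent of $\cF$ and a constant depending only on
$A$ and $[\cF:\Q]$; for this take $g=[\cF:\Q]$.

The proof also gives the more precise statement from which these
theorems are deduced in \cite{bn}. For $V\subset\R^m$ let $A(V)$ be the
interior of $A\cap V$ relative to $V$.

\begin{Thm}\label{thm:blocks}
  For every definable $A\subset\R^m$ there are constants $C$ and
  $\kappa$ with the following property. Given $g$ and $H$, put
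  $\beta=C(g\log H)^\kappa$. Then $A(g,H)$ is covered by at most
  $\beta$ sets $A(V)$, where each $V\subset\R^m$ is a smooth connected
  semialgebraic set, defined without quantifiers by at most $\beta$
  polynomials of degree at most $\beta$.
\end{Thm}

\subsection{Background}

Extending the determinant method of Bombieri and Pila \cite{bp}, Pila
and Wilkie \cite{pw} proved that $\#A^\trans(1,H)=O(H^\e)$ for every
$\e>0$ and every set $A$ definable in an o-minimal structure. Wilkie
conjectured there that in $\R_{\exp}$ a power of $\log H$ suffices, and
Pila \cite{pila:surface} proposed the versions for algebraic points.
After results on curves and surfaces
\cite{pila:curve,pila:surface,jt}, the case of $\R^\RE$ was settled in
\cite{bn}. That proof covers a complex analytic set by polynomially
many Weierstrass polydiscs, found by means of Vitushkin's entropy
bound. It then estimates interpolation determinants in each polydisc by
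Weierstrass division.

Binyamini, Novikov and Zak \cite{bnz} later treated all restricted
sub-Pfaffian sets, with polynomial dependence on $g$, and deduced the
conjecture for $\R_{\exp}$. They prove a Yomdin-type parametrization
lemma with polynomially many charts, which rests on the polynomially
bounded cell decomposition of \cite{bv}. Further proofs and extensions,
based on complex cells, are given by Carmon \cite{carmon} and by
Binyamini, Carmon and Novikov \cite{bcn}.

Thus the statements above are known, and the later papers apply to
larger structures than $\R^\RE$. What is offered here is a simpler
proof. Apart from textbook material it uses two results, both also used
in \cite{bn}: Khovanskii's bound (Fact~\ref{fact:khovanskii}) and the
model completeness of $\R^\RE$ (Fact~\ref{fact:vdd}).

\subsection{Overview of the proof}

\subsubsection{Volume in place of subdivision}

The proofs just described cut a set into pieces on which functions have
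good expansions, and most of their work goes into bounding the number
of pieces. We replace this step by one estimate on the whole set
(Proposition~\ref{prop:rank}). On a complex analytic set of dimension
$k$ and volume $v$, however singular, bounded holomorphic functions
span a space of dimension $O(vT^k)$ up to errors of size $e^{-T}$. To
see this, one bounds a Bergman function with weight $e^{-T|z|^2}$ by
the mean value inequality, and integrates. Since there are $d^{k+1}$
monomials of degree less than $d$ in each of $k+1$ variables, the box
principle yields an integer polynomial that is very small on the set.
By Liouville's inequality it vanishes at all algebraic points of small
degree and height.

Integrating a Bergman function is a familiar way to bound a dimension;
see Li \cite{li} and Berndtsson \cite{berndtsson}, and \cite{bani} for
the use of weighted Bergman kernels in estimating Kolmogorov widths.
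The new step is to apply it to the analytic sets of the counting
problem, where it gives a bound depending on nothing but the volume.
The use of the box principle and Liouville's inequality instead of
determinants follows Wilkie \cite{wilkie:notes}, as do
\cite{habegger,bnz}.

\subsubsection{The induction}

We descend through algebraic manifolds $W$ of decreasing dimension, as
in \cite{bn}, from which the notation $A(V)$ is also taken. Near each
of its points, $A$ contains the real zeros of a holomorphic function
$\theta$ that vanishes at the point and is defined implicitly by one of
finitely many fixed systems of equations. If $\theta$ vanishes on $W$
near the point, then $A$ contains a piece of $W$. Otherwise the point
lifts to an analytic set of dimension $\dim W-1$. Khovanskii's bound
controls the volume of this set, and the resulting auxiliary polynomial
cuts out the next manifolds.

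\subsection{Contents of this paper}

The auxiliary polynomials are constructed in~\secref{sec:auxiliary} and
the volume bound is proved in~\secref{sec:volume}. The functions
$\theta$ are obtained in~\secref{sec:definable}. These three steps are
combined in~\secref{sec:counting} to prove the theorems, and
\secref{sec:remarks} comments on the scope of the method.

\section{Mean values and auxiliary polynomials}
\label{sec:auxiliary}

We write $B(p,r)\subset\C^n$ for the open Euclidean ball and
$B_r=B(0,r)$. Integrals over an analytic set of pure dimension $k$ are
taken with respect to the $2k$-dimensional volume on its regular part,
which is the counting measure if $k=0$. By Lelong's theorem this
measure is locally finite, and Stokes' formula holds for compactly
supported smooth forms \cite{lelong,chirka}. In this section and the
next, $R$ is a fixed positive integer, and $C$ and the implied
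constants depend only on $n$ and $R$.

\subsection{The mean value inequality}

The following lemma is classical (compare \cite{lelong,ms}). We include
the proof to show that the constant does not depend on $Z$.

\begin{Lem}\label{lem:mean}
  Let $Z$ be an analytic subset of $B(p,r)$ of pure dimension $k$ with
  $p\in Z$, and let $f$ be holomorphic in $B(p,r)$. Then
  \begin{equation}
    |f(p)|^2\le Cr^{-2k}\int_Z|f|^2.
  \end{equation}
\end{Lem}
\begin{proof}
  The case $k=0$ is trivial. Regular points are dense in $Z$, so after
  halving the radius it suffices to treat a regular point $p$. We
  normalize $p=0$ and $r=1$.

  Let $\Delta\phi$ be the trace of the complex Hessian of $\phi$ on the
  tangent space of $Z$. Up to a positive constant it is the density of
  $i\partial\bar\partial\phi\wedge(i\partial\bar\partial|z|^2)^{k-1}$.
  Put $u=|f|^2$, so that $\Delta u\ge0$. For smooth $\phi\ge0$ with
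  compact support in $B_1$, Stokes' formula gives
  $\int_Zu\,\Delta\phi=\int_Z\phi\,\Delta u\ge0$.

  Fix a smooth convex function $\chi\ge0$ on $[0,\infty)$ that vanishes
  on $[1/2,\infty)$ but not identically. Take $\phi=\chi(t|z|^2)$ with
  $t\ge1$. As $\chi''\ge0$,
  \begin{equation}
    \Delta\phi\le kt\chi'(t|z|^2)+t^2|z|^2\chi''(t|z|^2)
    =t^{2-k}\,\partial_t\big(t^k\chi'(t|z|^2)\big).
  \end{equation}
  Hence $I(t)=-t^k\int_Zu\,\chi'(t|z|^2)$ is non-increasing. Since $0$
  is a regular point, $I(t)$ tends to
  $u(0)\int_{\C^k}|\chi'(|z|^2)|$ as $t\to\infty$. This limit is
  therefore at most $I(1)\le\max|\chi'|\int_Zu$.
\end{proof}

\subsection{A dimension estimate}

For $c\in\C^N$ and a map $F$ with values in $\C^N$ we write
$F_c=\sum c_jF_j$.

\begin{Prop}\label{prop:rank}
  Let $Z$ be an analytic subset of $B_{3R}$ of pure dimension $k$ and
  volume at most $v$. Let $F:B_{3R}\to\C^N$ be holomorphic with
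  $|F|\le M$, where $M>0$. For every $T\ge1$ there is a complex
  subspace $L\subset\C^N$ of dimension $O(vT^k)$ such that
  \begin{equation}\label{eq:small}
    |F_c(p)|\le CMe^{-T}|c|
    \qquad\text{for all }c\in L^\perp,\ p\in Z\cap B_R.
  \end{equation}
\end{Prop}
\begin{proof}
  Rescale so that $R=1$, and consider the Hermitian form
  \begin{equation}
    q(c)=\int_Z|F_c|^2e^{-T|z|^2},\qquad c\in\C^N.
  \end{equation}
  Let $p\in Z\cap B_2$. The holomorphic function
  $f(z)=F_c(z)\exp(-T\sum z_j\bar p_j+T|p|^2/2)$ satisfies
  $|f|^2=|F_c|^2e^{-T|z|^2}e^{T|z-p|^2}$. Lemma~\ref{lem:mean} in the
  ball $B(p,T^{-1/2})$ therefore gives
  \begin{equation}\label{eq:pointwise}
    |F_c(p)|^2e^{-T|p|^2}\le CT^kq(c).
  \end{equation}

  Let $L$ be spanned by the eigenvectors of $q$ with eigenvalue at
  least $M^2e^{-4T}$. For $c\in L^\perp$ we have
  $q(c)\le M^2e^{-4T}|c|^2$. For $p\in Z\cap B_1$,
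  \eqref{eq:pointwise} then gives
  $|F_c(p)|^2\le CT^ke^{-3T}M^2|c|^2$, and~\eqref{eq:small} follows.

  For $c\in L$, inequality~\eqref{eq:pointwise} holds at \emph{every}
  $p\in Z$. Indeed, if $|p|\ge2$ its left side is at most
  $M^2e^{-4T}|c|^2\le q(c)$. Choose a $q$-orthonormal basis
  $c^1,\ldots,c^\ell$ of $L$ and set $K=\sum_i|F_{c^i}|^2$. Given
  $p\in Z$, the vector $c=\sum_i\overline{F_{c^i}(p)}\,c^i$ has
  $F_c(p)=q(c)=K(p)$. So~\eqref{eq:pointwise} gives
  $K(p)e^{-T|p|^2}\le CT^k$, and
  \[
    \dim L=\int_ZKe^{-T|z|^2}\le CT^kv. \qedhere
  \]
\end{proof}

\subsection{Auxiliary polynomials}

We use Liouville's inequality in the following form
\cite[\S3.5]{waldschmidt}. Let $Q\in\Z[z_1,\ldots,z_s]$ have degree at
most $d$ in each variable, and let the absolute values of its
coefficients have sum at most $\Lambda$. If $p_1,\ldots,p_s$ have
height at most $H$ and lie in a number field of degree at most
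$\delta$, then
\begin{equation}\label{eq:liouville}
  Q(p)=0\qquad\text{or}\qquad|Q(p)|\ge(\Lambda H^{sd})^{-\delta}.
\end{equation}

\begin{Prop}\label{prop:auxiliary}
  Let $Z$ be an analytic subset of $B_{3R}$ of pure dimension $k<n$ and
  volume at most $v$, and let $v,\delta\ge1$. There is a non-zero
  $Q\in\Z[z_1,\ldots,z_{k+1}]$ with
  \begin{equation}
    \deg Q=O\big(v\,\delta^{k+1}(\log H)^k\big)
  \end{equation}
  that vanishes at every $p\in Z\cap B_R$ whose coordinates
  $p_1,\ldots,p_{k+1}$ have height at most $H$ and lie in a number
  field of degree at most $\delta$.
\end{Prop}
\begin{proof}
  Put $h=\log H$ and
  \begin{equation}
    T=C_1\delta dh,\qquad d=\lceil C_2v\delta^{k+1}h^k\rceil,
  \end{equation}
  where $C_1\ge2$ will be chosen large and then $C_2$ large in terms of
  $C_1$. Implied constants in this proof are independent of $C_1,C_2$.
  Let $F$ be the vector of the $N=d^{k+1}$ monomials in
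  $z_1,\ldots,z_{k+1}$ of degree less than $d$ in each variable. Then
  $|F|\le M=e^{O(d)}$ on $B_{3R}$. Let $L$ be given by
  Proposition~\ref{prop:rank}.

  The set $\{0,\ldots,H^d\}^N$ has more than $\exp(d^{k+2}h)$ elements,
  all of norm at most $\rho=\sqrt NH^d$. The closed ball of radius
  $\rho$ in $L$ is covered by at most
  \begin{equation}
    (3e^T)^{2\dim L}\le\exp O(vT^{k+1})\le\exp(d^{k+2}h)
  \end{equation}
  balls of radius $\rho e^{-T}$, the last inequality holding by the
  choice of $C_2$. So two elements of the set have their orthogonal
  projections to $L$ in the same small ball. Their difference
  $c\in\Z^N$ is non-zero and has entries at most $H^d$ in absolute
  value. Moreover $c=c'+c''$ with $|c'|\le2\rho e^{-T}$,
  $c''\in L^\perp$ and $|c''|\le\rho$.

  Take $Q=F_c$. For $p\in Z\cap B_R$, \eqref{eq:small} gives
  \begin{equation}
    |Q(p)|\le M|c'|+CMe^{-T}|c''|\le e^{O(dh)-T}.
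  \end{equation}
  If $p$ is as in the statement and $Q(p)\ne0$,
  then~\eqref{eq:liouville} with $\Lambda=NH^d$ gives
  $|Q(p)|\ge e^{-O(\delta dh)}$. For large $C_1$ these bounds are
  incompatible.
\end{proof}

\section{Khovanskii's bound and volume}
\label{sec:volume}

Let $\cE$ be the $\R$-algebra of entire functions on $\C^n$ generated by
\begin{equation}
  z_j,\quad e^{z_j},\quad \sin z_j,\quad \cos z_j
  \qquad(j=1,\ldots,n).
\end{equation}
It is Noetherian and closed under partial derivatives, and its elements
are real on $\R^n$. An element has \emph{degree at most $D$} if it is a
polynomial of degree at most $D$ in these generators.

Real analytic functions $\phi_1,\ldots,\phi_\ell$ on an open box
$U\subset\R^\nu$ form a \emph{Pfaffian chain} if every first partial
derivative of $\phi_i$ is a polynomial in the coordinates and
$\phi_1,\ldots,\phi_i$.

\begin{Fact}[Khovanskii \cite{khovanskii}; see
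  {\cite[Corollary~3.3]{gv}}]\label{fact:khovanskii}
  Fix such a chain. For every real polynomial $P$ of degree at most
  $D$, where $D\ge1$, the zero set of
  $P(x,\phi_1(x),\ldots,\phi_\ell(x))$ in $U$ has $O(D^{\nu+\ell})$
  connected components. The constant depends only on the chain.
\end{Fact}

\begin{Lem}\label{lem:volume}
  Let $X$ be the set of common zeros in $B_R$ of finitely many elements
  of $\cE$ of degree at most $D$, where $D\ge1$. Let $Z$ be the union
  of the $k$-dimensional irreducible components of $X$. Then
  $\vol Z=O(D^{10n})$.
\end{Lem}
\begin{proof}
  As $s$ runs over the $2n$ real coordinates on $\C^n$, the functions
  \begin{equation}
    e^s,\quad e^{-s},\quad \tan(s/R),\quad \cos(s/R)
  \end{equation}
  form a Pfaffian chain of length $8n$ on $(-R,R)^{2n}$. Since
  $e^{\pm is}=\cos^R(s/R)\,(1\pm i\tan(s/R))^R$, every generator of
  $\cE$ is a complex polynomial in this chain and the real coordinates.
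  Let $\lambda:\C^n\to\C^k$ be a coordinate projection and $y\in\C^k$.
  Apply Fact~\ref{fact:khovanskii} to the sum of $|\lambda(z)-y|^2$ and
  the squared moduli of the equations of $X$. It shows that
  $X\cap\lambda^{-1}(y)$ has $O(D^{10n})$ isolated points, uniformly in
  $y$.

  By Wirtinger's formula (the Cauchy--Binet identity in a holomorphic
  chart), the volume form of $Z$ is the sum over all $\lambda$ of the
  pullbacks of the Euclidean volume form of $\C^k$. The term
  corresponding to $\lambda$ is carried by the points of $Z$ where $X$
  is smooth and $\lambda\rest X$ is locally biholomorphic. Such points
  are isolated in their fibers in $X$. By the change of variables
  formula, this term contributes at most
  $O(D^{10n})\vol\lambda(B_R)$.
\end{proof}

\section{Definable sets and regular witnesses}
\label{sec:definable}

From now on $n=m+l$, the coordinates on $\C^n$ are
$z=(x,t)\in\C^m\times\C^l$, and $\pi(x,t)=x$.

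\subsection{Choosing points in the fibers}

Call a set $S\subset\R^n$ \emph{basic} if it is bounded and has the
form
\begin{equation}\label{eq:basic}
  S=\{z\in\R^n:f_0(z)=0,\ u_1(z)>0,\ldots,u_s(z)>0\},
  \qquad f_0,u_j\in\cE.
\end{equation}
The next lemma and its use in Proposition~\ref{prop:witness} are a
variant of Wilkie's desingularization argument for Noetherian rings of
functions \cite{wilkie:complete}.

\begin{Lem}\label{lem:selection}
  Every basic set $S$ has a subset $\Sigma$ with $\pi(\Sigma)=\pi(S)$
  and the following property. For every non-empty
  $\Sigma'\subset\Sigma$ there are $f_1,\ldots,f_l\in\cE$ that vanish
  on $\Sigma'$, while $\det(\partial f_i/\partial t_j)$ does not vanish
  identically on $\Sigma'$.
\end{Lem}
\begin{proof}
  Write $t_0$ for the function $u_1\cdots u_s$. The sets
  $S\cap\{t_0\ge\e\}$ with $\e>0$ are compact. Hence each non-empty
  fiber of $\pi\rest S$ has a point where $(t_0,t_1,\ldots,t_l)$ is
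  lexicographically largest. Let $\Sigma$ consist of these points.

  Let $I\subset\cE$ be the ideal of functions vanishing on $\Sigma'$.
  Take $r$ maximal such that some Jacobian determinant
  \begin{equation}
    J=\frac{\partial(f_1,\ldots,f_r)}{\partial(t_{j_1},\ldots,t_{j_r})},
    \qquad f_1,\ldots,f_r\in I,
  \end{equation}
  is not in $I$; for $r=0$ this means $J=1$. We must show that $r=l$.
  If not, choose $j\in\{1,\ldots,l\}\setminus\{j_1,\ldots,j_r\}$ and
  define a vector field $\xi$ by
  \begin{equation}
    \xi f=\frac{\partial(f_1,\ldots,f_r,f)}
    {\partial(t_{j_1},\ldots,t_{j_r},t_j)}.
  \end{equation}
  It is tangent to the fibers of $\pi$, and $\xi I\subset I$ by the
  maximality of $r$. As $\xi t_j=J\notin I$, there is a least $i\ge0$
  with $\xi t_i\notin I$. Choose $p\in\Sigma'$ with $(\xi t_i)(p)\ne0$,
  and let $\gamma$ be a short real trajectory of $\xi$ with
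  $\gamma(0)=p$.

  Every $f\in I$ vanishes on $\gamma$, because $f\circ\gamma$ is
  analytic and its derivatives at $0$ are $(\xi^kf)(p)=0$. In
  particular $f_0$ vanishes on $\gamma$, so $\gamma$ stays in the fiber
  of $\pi\rest S$ through $p$. For the same reason $t_0,\ldots,t_{i-1}$
  are constant on $\gamma$. But $t_i$ strictly increases along $\gamma$
  in one direction, which contradicts $p\in\Sigma$.
\end{proof}

\subsection{Regular witnesses}

\begin{Def}
  Let $A\subset\R^m$, let $X\subset\C^n$ be analytic, and let $a\in A$.
  A point $p\in X$ with $\pi(p)=a$ is a \emph{regular witness} for $a$
  if there are holomorphic germs $\psi$ and $\theta$ at $a$, with
  values in $\C^l$ and $\C$, such that
  \begin{equation}\label{eq:witness}
    X=\{(x,t):t=\psi(x),\ \theta(x)=0\}\quad\text{near }p,
  \end{equation}
  and all real zeros of $\theta$ near $a$ belong to $A$.
\end{Def}

\begin{Fact}[van den Dries \cite{vdd}]\label{fact:vdd}
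  Every set definable in $\R^\RE$ is defined by an existential formula
  with real parameters.
\end{Fact}

\begin{Prop}\label{prop:witness}
  Let $A\subset[-1,1]^m$ be definable. There are integers $n,R$ and
  finitely many sets $X\subset\C^n$, each the common zero set of
  finitely many elements of $\cE$, such that every $a\in A$ has a
  regular witness in $X\cap B_R$ for one of these $X$.
\end{Prop}
\begin{proof}
  Take an existential formula for $A$. By adding quantified variables
  we may assume that $\exp$ and $\sin$ are applied only to variables.
  For each of their occurrences introduce a variable $t_j\in[0,4]$,
  required to equal the argument whenever the argument lies in the
  interval to which the function is restricted. Then $x\in A$ if and
  only if there are $t\in[0,4]^l$ and a real tuple $y$ satisfying a
  semialgebraic condition on $x$, $y$ and the $t_j,e^{t_j},\sin t_j$.
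  Eliminate $y$ by the Tarski--Seidenberg theorem, pass to disjunctive
  normal form, and combine equations by summing squares. This writes
  $A$ as a finite union of sets $\pi(S)$, with
  $S\subset[-1,1]^m\times[0,4]^l$ basic. Put $R=5n$.

  Fix one such $S$, written as in~\eqref{eq:basic}, and let
  $\Sigma_0=\Sigma$ be given by Lemma~\ref{lem:selection}. As long as
  $\Sigma_i$ is non-empty, let $f_1,\ldots,f_l$ be the functions that
  the lemma provides for $\Sigma'=\Sigma_i$. Let $J$ be their Jacobian
  determinant in $t$, and set
  \begin{equation}
    X_i=\{z\in\C^n:f_0=f_1=\cdots=f_l=0\},\qquad
    \Sigma_{i+1}=\Sigma_i\cap\{J=0\}.
  \end{equation}
  The ideals of the $\Sigma_i$ in $\cE$ increase strictly, so the
  process ends with the empty set.

  Every $a\in\pi(S)$ is thus the image of a point
  $p\in\Sigma_i\setminus\Sigma_{i+1}$ for some $i$. Near $p$, the
  implicit function theorem solves $f_1=\cdots=f_l=0$ as $t=\psi(x)$,
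  with $\psi$ holomorphic and real for real $x$.
  Then~\eqref{eq:witness} holds for $X_i$ with
  $\theta(x)=f_0(x,\psi(x))$. If $x$ is a real zero of $\theta$ near
  $a$, the inequalities $u_j>0$ persist at $(x,\psi(x))$. This point
  therefore lies in $S$, and $x\in A$.
\end{proof}

\section{Counting algebraic points}
\label{sec:counting}

In this section implied constants may depend on the definable set $A$,
but not on $g$, $H$ or $D$.

\subsection{Patches}

\begin{Def}
  A \emph{patch} of dimension $w$ and degree at most $D$, where
  $D\ge1$, is a set
  \begin{equation}\label{eq:patch}
    W=\{x\in\C^m:P_1(x)=\cdots=P_{m-w}(x)=0,\ J(x)\ne0\},
  \end{equation}
  where the $P_i$ are real polynomials of degree at most $D$, and $J$
  is their Jacobian determinant with respect to $m-w$ chosen
  coordinates. The other $w$ coordinates are called \emph{free}.
\end{Def}

Unless they are empty, $W$ is a complex manifold of dimension $w$ and
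$W_\R=W\cap\R^m$ is a real analytic semialgebraic manifold of dimension
$w$. The space $\C^m$ is a patch with no equations. By B\'ezout's
theorem, a patch of dimension zero has at most $D^m$ points. The next
lemma is the usual stratification by derivatives (compare
\cite{gv:strata}).

\begin{Lem}\label{lem:patch}
  Let $W$ be a patch of dimension $w\ge1$ and degree at most $D$. Let
  $Q$ be a non-zero real polynomial of degree at most $D$ in its free
  coordinates. Then $W\cap\{Q=0\}$ is covered by $O(D^m)$ patches of
  dimension $w-1$ and degree at most $D$.
\end{Lem}
\begin{proof}
  Let $a\in W$ be a zero of $Q$. A derivative of $Q$ of least order
  that is non-zero at $a$ has the form $\partial Q'/\partial x_j$. Here
  $x_j$ is free, and $Q'$ is $Q$ or one of its derivatives, with
  $Q'(a)=0$. Add $Q'$ to the equations of $W$ and $x_j$ to the chosen
  coordinates. Since $Q'$ involves only the free coordinates of $W$,
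  the new Jacobian is $\pm J\,\partial Q'/\partial x_j$. So the new
  patch contains $a$. There are $O(D^m)$ possible pairs $(Q',j)$.
\end{proof}

\subsection{The inductive step}

\begin{Prop}\label{prop:step}
  Let $A\subset[-1,1]^m$ be definable and let $n$ be as in
  Proposition~\ref{prop:witness}. Let $W$ be a patch of dimension
  $w\ge1$ and degree at most $D$. Then the points of $A(g,H)\cap W$
  outside $A(W_\R)$ are covered by $O(D_1^m)$ patches of dimension
  $w-1$ and degree at most $D_1$, where
  \begin{equation}\label{eq:recursion}
    D_1=O\big(D^{10n}(g\log H)^{m^2}\big).
  \end{equation}
\end{Prop}
\begin{proof}
  Write $W$ as in~\eqref{eq:patch}. For each of the sets $X$ of
  Proposition~\ref{prop:witness}, let $Z$ be the union of the
  $(w-1)$-dimensional irreducible components of
  \begin{equation}
    X'=\{(x,t)\in X\cap B_{3R}:P_1(x)=\cdots=P_{m-w}(x)=0\}.
  \end{equation}
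  By Lemma~\ref{lem:volume}, $\vol Z=O(D^{10n})$. Apply
  Proposition~\ref{prop:auxiliary} to $Z$ with $k=w-1$ and
  $\delta=g^m$, listing the free coordinates of $W$ first. We obtain a
  non-zero polynomial $Q_X$ in these coordinates that vanishes at all
  points of $Z\cap B_R$ lying over $A(g,H)$. Its degree is at most
  $D_1$, for some $D_1\ge D$ satisfying~\eqref{eq:recursion}.

  Let $a\in A(g,H)\cap W$ lie outside $A(W_\R)$. Let $p\in X\cap B_R$
  be a regular witness for $a$, with germs $\psi$ and $\theta$. If
  $\theta$ vanished on $W$ near $a$, then $A$ would contain a
  neighborhood of $a$ in $W_\R$, contrary to assumption. Since $W$ is a
  manifold and $\theta(a)=0$, it follows that $W\cap\{\theta=0\}$ has
  dimension $w-1$ at $a$. By~\eqref{eq:witness}, $X'$ is near $p$ the
  graph of $\psi$ over this set. Hence $p\in Z$, and so $Q_X(a)=0$. It
  remains to apply Lemma~\ref{lem:patch} to each $Q_X$.
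\end{proof}

\subsection{Proofs of the main theorems}

Call a quantity \emph{polynomially bounded} if it is
$O((g\log H)^\kappa)$ for some $\kappa$ depending only on $A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose first that $A\subset[-1,1]^m$. Apply
  Proposition~\ref{prop:step} to $\C^m$, then to each of the resulting
  patches, and so on for $m$ rounds. For a patch of dimension zero we
  have $A(W_\R)=A\cap W$. Therefore
  \begin{equation}\label{eq:cover}
    A(g,H)\subset\bigcup_WA(W_\R),
  \end{equation}
  where $W$ runs over all the patches that occur. Their number and
  their degrees are polynomially bounded.

  For general $A$ and $E\subset\{1,\ldots,m\}$, let $U_E\subset\R^m$ be
  the open set where $x_j\ne0$ for all $j\in E$. Let $\iota_E$ be the
  involution of $U_E$ that inverts these coordinates. It preserves
  degrees and heights, and it maps $a\in A$ into the definable set
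  \begin{equation}
    A_E=\iota_E(A\cap U_E)\cap[-1,1]^m
  \end{equation}
  when $E=\{j:|a_j|>1\}$. Applying~\eqref{eq:cover} to each $A_E$, we
  cover $A(g,H)$ by a polynomially bounded number of sets $A(V)$. Here
  $V=\iota_E(W_\R\cap U_E)$ for a patch $W$ of polynomially bounded
  degree.

  Each non-empty $V$ is a semialgebraic manifold of the same dimension
  as $W$. If this dimension is positive, every point of $A(V)$ has a
  connected semialgebraic neighborhood in $V$ contained in $A$, so
  $A(V)\subset A^\alg$. If it is zero, $\#V$ is polynomially bounded by
  B\'ezout's theorem. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
  After clearing denominators, each of the manifolds $V$ above is
  defined by $O(1)$ polynomials of polynomially bounded degree. For
  fixed $m$, a subset of $\R^m$ defined by $O(1)$ polynomials of degree
  at most $D$, where $D\ge2$, has $D^{O(1)}$ connected components. Each
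  is defined without quantifiers by $D^{O(1)}$ polynomials of degree
  $D^{O(1)}$ \cite[Chapter~16]{bpr}. Replace each $V$ by its connected
  components.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\subsection{The exponent}

For $A\subset[-1,1]^m$, the recursion~\eqref{eq:recursion} shows that
$\kappa$ in Theorem~\ref{thm:main} is bounded in terms of the number
$n$ of variables in Proposition~\ref{prop:witness}. The Noetherian
argument of~\secref{sec:definable} is carried out once, before $g$ and
$H$ are given, and affects only the constant $C$.

\subsection{Other structures}

Proposition~\ref{prop:auxiliary} holds for arbitrary complex analytic
sets, with no assumption of definability. The differential equations of
$\exp$ and $\sin$ enter the quantitative part of the proof only through
Lemma~\ref{lem:volume}. The constant in that lemma depends on the
radius $R$, and for this reason the argument does not cover the
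unrestricted exponential. For that case we refer to \cite{bnz,bcn}.

\end{document}
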